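\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Totally real fields with isometric unit lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taking logarithms turns the units of a totally real number field into a Euclidean lattice. Cruz conjectured that the isometry class of this lattice determines the field. We disprove the conjecture. In degree $12$, we construct infinitely many pairs of non-isomorphic totally real fields with isometric unit lattices. For every power $q\geq 4$ of $2$, we construct families of $q-2$ such fields in degree $4(q-1)$. In the other direction, we prove the conjecture for non-Galois cubic fields, and we show that the algebraic independence of logarithms implies it in prime degree and in every degree below $12$.
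\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Dirichlet's theorem, the logarithms of the units of a totally real field of degree $n$ form a Euclidean lattice of rank $n-1$. The regulator records only the covolume of this lattice. It is natural to wonder how much more the whole lattice remembers:
\begin{center}
\emph{Is a totally real field determined by its unit lattice?}
\end{center}
Cruz \cite[\S1.1.2]{Cruz} conjectured that it is. Our main result, Theorem~\ref{thm:main}, shows that it is not: arbitrarily many totally real fields can share one unit lattice. The smallest of our examples have degree $12$, and a standard conjecture of transcendence theory implies that there are none of lower degree.

\subsection{Motivation}
There are two reasons to ask the question for totally real fields. First, it has an easy negative answer for general fields, since almost all CM extensions of a totally real field $k$ have the same units as $k$. In the totally real setting this does not happen: every proper extension has larger unit rank.

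Second, the evidence for a positive answer was good. Assuming the algebraic independence of logarithms, Cruz proved that the unit lattice determines the zeta function and the class number, and hence that it determines every real Galois field. Among the pairs of fields with equal regulators that he examined, the lattices were never even similar.

\subsection{Setup}
Let $K$ be a totally real field with embeddings $\sigma_1,\dots,\sigma_n\colon K\to\RR$, and let $U_K$ be the unit group of its ring of integers. The \emph{unit lattice} $\Lambda_K$ is the image of
\[
\Log\colon U_K\to\RR^n,\qquad u\mapsto(\log|\sigma_1(u)|,\dots,\log|\sigma_n(u)|),
\]
with the standard inner product. Its similarity class is the \emph{unit shape} of $K$. The rank of $\Lambda_K$ determines $n$.

\begin{conjecture}[Cruz]\label{conj:cruz}
Two totally real number fields with isometric unit lattices are isomorphic.
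\end{conjecture}

The \emph{weak Schanuel conjecture} asserts that $\QQ$-linearly independent logarithms of algebraic numbers are algebraically independent. We assume it only in Theorem~\ref{thm:cond} and its proof.

\subsection{Statement of results}
We start with the smallest case, where the construction is easiest to see.

\subsubsection{The degree $12$ case}
Let $k$ be a cyclic cubic field. Choose a totally positive element of $k$ that generates a prime ideal above a completely split rational prime, and let $\pi_1,\pi_2,\pi_3$ be its conjugates.

\begin{theorem}\label{thm:12}
There are positive integers $r_1,r_2$ such that
\[
K=k\big(\sqrt{r_1\pi_2\pi_3},\,\sqrt{r_2\pi_1\pi_3}\big)
\quad\text{and}\quad
K'=k\big(\sqrt{r_1\pi_2\pi_3},\,\sqrt{r_2\pi_1\pi_2}\big)
\]
are non-isomorphic totally real fields of degree $12$ with isometric unit lattices. In particular, Conjecture~\ref{conj:cruz} is false.
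\end{theorem}

The proof rests on three observations.
\begin{enumerate}
\item The three quadratic subextensions of $K/k$ are isomorphic, one by one, to those of $K'/k$. The three isomorphisms restrict to different automorphisms of $k$, so they do not come from an isomorphism $K\to K'$.
\item The units of $k$ and the relative units of the three subextensions span four mutually orthogonal sublattices of $\Lambda_K$. By (1), their sum is isometric to the corresponding sum in $\Lambda_{K'}$.
\item In general these sums only have finite index. For suitable $r_1$ and $r_2$, both indices are $1$.
\end{enumerate}
Most of the work is in (3), where we have to control the Galois module structure of the units without knowing any units explicitly. The integers $r_1,r_2$ come from the Chebotarev density theorem, and we have not tried to make them small.

\subsubsection{Generalizing to larger families}
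The classes of $\pi_2\pi_3$, $\pi_1\pi_3$ and $\pi_1\pi_2$ modulo squares are the nonzero elements of a copy of $\FF_4$, which $\Gal(k/\QQ)$ permutes as $\FF_4^\times$ does. Using a larger finite field gives our main theorem.

\begin{theorem}\label{thm:main}
Let $q\geq4$ be a power of $2$, and let $n$ be a positive multiple of $4(q-1)$. There are infinitely many disjoint families, each consisting of $q-2$ pairwise non-isomorphic totally real fields of degree $n$ with isometric unit lattices. The fields in a family also have the same zeta function and the same class number.
\end{theorem}

Thus Conjecture~\ref{conj:cruz} fails in every degree divisible by $12$. For infinitely many $n$, a single lattice is the unit lattice of at least $n/4-1$ fields of degree $n$.

\subsubsection{Cases in which the conjecture holds}
For cubic fields that are not Galois, known transcendence theorems are enough.

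\begin{theorem}\label{thm:cubic}
Let $K$ be a totally real cubic field that is not Galois over $\QQ$. Then:
\begin{enumerate}
\item every totally real field whose unit lattice is isometric to $\Lambda_K$ is isomorphic to $K$;
\item up to isomorphism, at most one other totally real field has the same unit shape as $K$.
\end{enumerate}
\end{theorem}

We cannot compare two cyclic cubic fields unconditionally. That case is covered by the following conditional result, which also indicates that the degree in Theorem~\ref{thm:12} is optimal.

\begin{theorem}\label{thm:cond}
Assume the weak Schanuel conjecture. Then Conjecture~\ref{conj:cruz} holds for fields of prime degree and for fields of degree less than $12$.
\end{theorem}

\subsection{Overview of previous work}
The following results are the closest to ours.
\begin{itemize}
\item Jos\'e Cruz, in \cite{Cruz}, states Conjecture~\ref{conj:cruz} and proves the conditional results recalled above. His method is to show, under the weak Schanuel conjecture, that the Gram matrix of a real Galois field is generic among Galois-invariant forms. We use this idea in Lemma~\ref{lem:orth}.

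\item Cruz, Holmes, Jalalvand, Nunez Lon-Wo, Scheidler and Tran, in \cite{rank2}, study fields of unit rank $2$. They show that the unit shape does not determine a CM field. Assuming the four exponentials conjecture, they show that it does distinguish the totally imaginary non-CM $D_6$-sextic fields. Theorem~\ref{thm:cubic} exploits the same link with the exponentials problems.

\item Gassmann and Perlis (see \cite{Perlis}) describe when two fields have the same zeta function, and Bosma and de Smit, in \cite{BdS}, list the possible Galois groups up to degree $15$. The group-theoretic configuration behind Theorem~\ref{thm:12} is therefore not new. Such fields can have different regulators \cite{dSP}. Prasad \cite{Prasad} and Sutherland \cite{Sutherland} give stronger conditions that force the regulators to agree, but those results do not compare the lattices.

\item Kubota, in \cite{Kubota}, determines the possible unit groups of biquadratic fields, and Lemmermeyer, in \cite{Lemmermeyer}, treats Kuroda's class number formula over a general base field. Detecting square roots of units through Hilbert's Theorem~90 and residue symbols is a classical technique in this subject; see \cite{CM} for a recent use. Orthogonality in the unit lattices of biquadratic fields over $\QQ$ is studied by Azpeitia Tellez, Powell and Sharif in \cite{TPS}.
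\end{itemize}

\section{Preliminaries}

\subsection{Biquadratic extensions}
For a quadratic extension $F/k$ of totally real fields, put
\[
U_{F/k}=\{u\in U_F: N_{F/k}(u)=1\},\qquad \Lambda_{F/k}=\Log(U_{F/k})\subseteq\Lambda_F.
\]
Let $K/k$ be an extension of totally real fields with Galois group $(\ZZ/2\ZZ)^2$ and quadratic subextensions $K_1,K_2,K_3$. We call $K/k$ \emph{decomposed} if
\[
U_K=U_k\,U_{K_1/k}\,U_{K_2/k}\,U_{K_3/k}.
\]

\begin{lemma}\label{lem:sum}
If $K/k$ is decomposed, then $\Lambda_K$ is isometric to the orthogonal sum
\[
2\Lambda_k\perp\sqrt2\,\Lambda_{K_1/k}\perp\sqrt2\,\Lambda_{K_2/k}\perp\sqrt2\,\Lambda_{K_3/k}.
\]
\end{lemma}

\begin{proof}
The group $\Gal(K/k)$ acts on $\Lambda_K$ by permuting coordinates, hence by isometries. It acts on the images of $U_k$, $U_{K_1/k}$, $U_{K_2/k}$ and $U_{K_3/k}$ through four distinct characters, so these images are mutually orthogonal. For a subfield $F\subseteq K$, the inclusion $U_F\subseteq U_K$ multiplies squared lengths by $[K:F]$.
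\end{proof}

\subsection{Square classes}
For a finite set $T$ of prime ideals of a number field $k$, the group
\[
\Sigma(T)=\{x\in k^\times/k^{\times2}: v_{\mf p}(x)\text{ is even for all }\mf p\notin T\}
\]
is finite and contains $U_k/U_k^2$. We use three standard facts; see \cite{Neukirch}.

\begin{enumerate}
\item[(F1)] Let $F'/F$ be a quadratic extension ramified at a prime $\mf p\nmid2$. A norm from $F'$ that has even valuation at $\mf p$ is a square in $F_{\mf p}$.
\item[(F2)] The quadratic Hilbert symbols of $x,y\in k^\times$ satisfy $\prod_v(x,y)_v=1$. If $\mf p\nmid 2$ and $x$ is a unit at $\mf p$, then $(x,y)_{\mf p}=\left(\frac{x}{\mf p}\right)^{v_{\mf p}(y)}$.
\item[(F3)] Let $\Omega/\QQ$ be a finite Galois extension and let $\phi\in\Gal(\Omega/\QQ)$. By Chebotarev's theorem, infinitely many unramified rational primes $\ell$ lie below a prime $\mf L$ of $\Omega$ with Frobenius $\phi$. Suppose that $\phi$ fixes a subfield $F$, and that $x\in F^\times$ has a square root in $\Omega$. Then $x$ is a square in the completion of $F$ at $\mf L$ if and only if $\phi$ fixes $\sqrt x$. If $F/\QQ$ is Galois, then $\ell$ splits completely in $F$.
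\end{enumerate}

\subsection{Logarithms of algebraic numbers}
Let $\mathcal L\subseteq\CC$ be the $\Qbar$-vector space spanned by $1$ and all logarithms of nonzero algebraic numbers. The next two theorems are used only for Theorem~\ref{thm:cubic}.

\begin{theorem}[Baker {\cite[Theorem 2.1]{Baker}}]\label{thm:baker}
Logarithms of algebraic numbers that are linearly independent over $\QQ$ are linearly independent over $\Qbar$.
\end{theorem}

\begin{theorem}[Strong six exponentials theorem, Roy \cite{Roy}]\label{thm:six}
Let $x_1,x_2\in\CC$ be linearly independent over $\Qbar$, and let $y_1,y_2,y_3\in\CC$ be linearly independent over $\Qbar$. Then at least one of the six products $x_iy_j$ is not in $\mathcal L$.
\end{theorem}

\subsection{Gassmann triples}
A \emph{Gassmann triple} of index $n$ is a finite group $G$ with two subgroups $H,H'$ of index $n$ such that the permutation representations $\QQ^{G/H}$ and $\QQ^{G/H'}$ are isomorphic. It is \emph{faithful} if these representations are faithful, and \emph{nontrivial} if $H$ and $H'$ are not conjugate. The following part of the classification in \cite{BdS} is used only for Theorem~\ref{thm:cond}.

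\begin{theorem}[Bosma--de Smit]\label{thm:bds}
A nontrivial faithful Gassmann triple of index less than $12$ has index $7$, $8$ or $11$. Up to isomorphism and exchange of $H$ and $H'$, those of index $8$ are:
\begin{enumerate}
\item $G=\mathrm{GL}_2(\FF_3)$, with $H$ the stabilizer of a nonzero vector and $H'$ the stabilizer of a nonzero linear form;
\item the group $G$ of invertible affine maps $x\mapsto ax+b$ of $\ZZ/8\ZZ$, with $H=\{x,3x,5x,7x\}$ and $H'=\{x,\,3x+4,\,5x+4,\,7x\}$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorems \ref{thm:12} and \ref{thm:main}}

\subsection{Sketch of the proof}
The argument has five steps.
\begin{enumerate}
\item We give a local criterion for a biquadratic extension $k(\sqrt{a_1},\sqrt{a_2})/k$ to be decomposed.
\item We show that the criterion can be met by multiplying $a_1$ and $a_2$ by rational integers $r_1$ and $r_2$. The same integers work for many values of $a_2$ at once.
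\item We embed $\FF_q$ equivariantly in $k^\times/k^{\times2}$, and use this to define $q-2$ fields.
\item We compare their unit lattices.
\item We check that the fields are pairwise non-isomorphic.
\end{enumerate}

\subsection{Step $(1)$: a criterion for decomposition}
Let $k$ be totally real. Let $S,P_1,P_2$ be pairwise disjoint, nonempty, finite sets of primes of $k$, with $S$ containing all primes above $2$. For $i=1,2$, let $a_i\in k^\times$ be totally positive, with odd valuation at every prime of $P_i$ and even valuation at every prime outside $S\cup P_i$. Put
\[
a_3=a_1a_2,\qquad K_i=k(\sqrt{a_i}),\qquad K=k(\sqrt{a_1},\sqrt{a_2}).
\]
Then $K$ is totally real and $[K:k]=4$. The primes of $P_1$ ramify in $K_1$ and $K_3$, and $K_2/k$ is unramified outside $S\cup P_2$. The primes of $K_1$ above $P_2$ ramify in $K$.

\begin{proposition}\label{prop:crit}
The extension $K/k$ is decomposed if the following two conditions hold.
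\begin{enumerate}
\item[(A)] Every non-square unit of $K_1$ is a non-square in the completion of $K_1$ at some prime above $P_2$.
\item[(B)] Every nontrivial class in $\Sigma(S\cup P_2)$ is a non-square in $k_{\mf p}$ for some $\mf p\in P_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:norms}
N_{K/K_1}(U_K)\subseteq U_{K_1}^2,\qquad N_{K_i/k}(U_{K_i})\subseteq U_k^2\quad(i=1,2,3).
\end{equation}
The first inclusion follows from (F1) and (A). The second follows from (F1) and (B) when $i=1$ or $i=3$. For $\theta\in U_{K_2}$, the element $N_{K_2/k}(\theta)=N_{K/K_1}(\theta)$ is a square in $K_1$, so it lies in $k^{\times2}$ or in $a_1k^{\times2}$. It is a unit, while $a_1$ has odd valuation on $P_1$. Hence it is a square in $k$, which proves \eqref{eq:norms}.

If a unit $u$ in a quadratic extension has norm $\epsilon^2$, with $\epsilon$ a unit of the base, then $u/\epsilon$ has norm $1$. So \eqref{eq:norms} gives
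\[
U_K=U_{K_1}U_{K/K_1}=U_k\,U_{K_1/k}\,U_{K/K_1}.
\]
It remains to prove that every $u\in U_{K/K_1}$ lies in $U_{K_2/k}U_{K_3/k}$.

Let $\tau_i$ generate $\Gal(K/K_i)$. Then $\tau_3=\tau_2\tau_1$ and $\tau_1(u)=u^{-1}$. For $i=2,3$, put $\eta_i=u\,\tau_i(u)\in U_{K_i}$. We have
\[
\eta_2\eta_3=u^2,\qquad N_{K_i/k}(\eta_i)=N_{K/k}(u)=1.
\]
By Hilbert's Theorem~90, there are $\alpha_i\in K_i^\times$ with
\[
\eta_i=\frac{\alpha_i}{\tau_1(\alpha_i)}=\frac{\alpha_i^2}{\nu_i},\qquad \nu_i=N_{K_i/k}(\alpha_i).
\]
The element $\nu_2\nu_3=(\alpha_2\alpha_3/u)^2$ is a square in $K=k(\sqrt{a_2},\sqrt{a_3})$. By Kummer theory, there are $e,f\in\{0,1\}$ such that
\[
\delta:=\nu_2a_2^{e}\equiv\nu_3a_3^{f}\pmod{k^{\times2}}.
\]
Since $a_i$ is a square in $K_i$, we obtain
\begin{equation}\label{eq:delta}
\eta_2\in\delta K_2^{\times2},\qquad \eta_3\in\delta K_3^{\times2}.
\end{equation}

As $\eta_2$ is a unit and $K_2/k$ is unramified outside $S\cup P_2$, the class of $\delta$ lies in $\Sigma(S\cup P_2)$. Put $s=(-1)^f$. The class of $s\delta$ also lies in $\Sigma(S\cup P_2)$. Moreover, $s\delta\equiv\nu_3(-a_3)^f$ is a norm from $K_3$, because $-a_3=N_{K_3/k}(\sqrt{a_3})$. By (F1), $s\delta$ is a square at every prime of $P_1$. By (B), it is a square in $k$.

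Now \eqref{eq:delta} gives $\eta_i=s\theta_i^2$ with $\theta_i\in U_{K_i}$, for $i=2,3$. The norm of $\theta_i$ to $k$ is $\pm1$. It is a square in the real field $k$ by \eqref{eq:norms}, so it is $1$. Finally, $u^2=\eta_2\eta_3=(\theta_2\theta_3)^2$, and therefore $u=\pm\theta_2\theta_3\in U_{K_2/k}U_{K_3/k}$.
\end{proof}

\subsection{Step $(2)$: choosing the ramified primes}
Conditions (A) and (B) pull in opposite directions. The set $P_2$ must detect units of a field that depends on $P_1$, and $P_1$ must detect a group that depends on $P_2$. We choose $P_1$ first, and include in it a reserve of primes that will later control $P_2$ through (F2).

\begin{proposition}\label{prop:primes}
Let $k$ be totally real and Galois over $\QQ$, with group $G$. Let $S$ be a finite $G$-stable set of primes of $k$ containing those above $2$, and let $b\in k^\times$ be totally positive with class in $\Sigma(S)$. There are coprime squarefree integers $r_1,r_2>1$ such that:
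\begin{enumerate}
\item every prime factor of $r_1r_2$ splits completely in $k$ and lies below no prime of $S$;
\item for every totally positive $b'\in k^\times$ with class in $\Sigma(S)$, the extension $k(\sqrt{r_1b},\sqrt{r_2b'})/k$ is decomposed.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P_i$ denote the set of primes of $k$ dividing $r_i$. We will verify (A) and (B) for $a_1=r_1b$ and $a_2=r_2b'$. Neither condition involves $b'$. All rational primes chosen below are taken to be distinct and to lie below no prime of $S$. Put
\[
d=[k:\QQ],\qquad m=2^{2d}-1,\qquad c=d(2d+1).
\]

\smallskip\noindent\textbf{The choice of $r_1$.}
For each nontrivial $x\in\Sigma(S)$, apply (F3) to the Galois closure of $k(\sqrt x)$. This gives a rational prime that splits completely in $k$ and lies below a prime of $k$ at which $x$ is not a square. Let $r_0$ be the product of these rational primes.

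Consider the ray class field of $k$ whose modulus consists of $8\prod_{\mf p\in S}\mf p$ and all real places. Choose rational primes $p_1,\dots,p_{m+c}$ that split completely in it. Some prime of $k$ above $p_j$ then has a totally positive generator $\gamma_j\equiv1\pmod{8\prod_{\mf p\in S}\mf p}$. By Hensel's lemma and the $G$-stability of $S$, every conjugate $g\gamma_j$ is a square at every prime of $S$ and at every real place. Put
\[
r_1=r_0\,p_1\cdots p_{m+c},\qquad K_1=k(\sqrt{r_1b}).
\]

\smallskip\noindent\textbf{Discarding some indices.}
The field $K_1$ is totally real of degree $2d$, so $U_{K_1}/U_{K_1}^2$ has order $2^{2d}$. Let $\epsilon_1,\dots,\epsilon_m$ represent its nontrivial classes. The field $K_1(\sqrt{\epsilon_1},\dots,\sqrt{\epsilon_m})$ is Galois over $k$, of degree $2^{2d+1}$, and so it has at most $d$ conjugates over $\QQ$. Its Galois closure $\Omega$ over $\QQ$ therefore satisfies $[\Omega:k]\leq2^c$.

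The elements $g\gamma_j$ generate distinct prime ideals. Hence they form a basis of an $\FF_2$-subspace $\Gamma$ of $k^\times/k^{\times2}$. The subspace $X=\{x\in\Gamma:\sqrt x\in\Omega\}$ has dimension at most $c$, so it projects injectively to some set of at most $c$ coordinates. These coordinates involve at most $c$ indices $j$. After renumbering the $p_j$, we may assume that they involve none of $1,\dots,m$. Then the span of the $g\gamma_j$ with $j\leq m$ meets $X$ trivially.

Put $M=k(\sqrt{g\gamma_j}: g\in G,\ j\leq m)$. This field is Galois over $\QQ$. Kummer theory gives $M\cap\Omega=k$, so
\[
\Gal(M\Omega/k)=\Gal(M/k)\times\Gal(\Omega/k).
\]

\smallskip\noindent\textbf{The choice of $r_2$.}
For $1\leq i\leq m$, we can now choose $\phi_i\in\Gal(M\Omega/k)$ such that:
\begin{itemize}
\item on $\Omega$, it fixes $K_1$ and negates $\sqrt{\epsilon_i}$;
\item on $M$, it negates $\sqrt{\gamma_i}$ and fixes each of the other generators $\sqrt{g\gamma_j}$.
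\end{itemize}
Apply (F3) to obtain a rational prime $\ell_i$ and a prime $\mf L_i$ of $M\Omega$ above it with Frobenius $\phi_i$. Then $\ell_i$ splits completely in $k$. Put $\mf l_i=\mf L_i\cap k$ and $r_2=\ell_1\cdots\ell_m$. The set $P_2$ consists of the primes $h\mf l_i$ with $h\in G$.

The unit $\epsilon_i$ is not a square in the completion of $K_1$ at $\mf L_i$, so (A) holds. Also, for $g,h\in G$ and $i,j\leq m$,
\begin{equation}\label{eq:dual}
\left(\frac{g\gamma_j}{h\mf l_i}\right)=\left(\frac{h^{-1}g\gamma_j}{\mf l_i}\right)=-1
\quad\Longleftrightarrow\quad (g,j)=(h,i).
\end{equation}

\smallskip\noindent\textbf{Verification of (B).}
Let $\delta\in\Sigma(S\cup P_2)$ be a square at every prime of $P_1$. Fix $g\in G$ and $j\leq m$, and consider the Hilbert symbols $(g\gamma_j,\delta)_v$.
\begin{itemize}
\item At real places and at primes of $S$, the symbol is $1$ because $g\gamma_j$ is a local square.
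\item At primes of $P_1$, it is $1$ because $\delta$ is a local square.
\item At primes outside $S\cup P_1\cup P_2$, it is $1$ because $g\gamma_j$ is a local unit and $\delta$ has even valuation.
\item By \eqref{eq:dual}, the product of the symbols over $P_2$ is $(-1)^{v_{g\mf l_j}(\delta)}$.
\end{itemize}
So (F2) shows that $v_{g\mf l_j}(\delta)$ is even. This holds for all $g$ and $j$, so $\delta\in\Sigma(S)$. Since $\delta$ is a square at every prime dividing $r_0$, it is trivial. This proves (B), and Proposition~\ref{prop:crit} applies.
\end{proof}

\subsection{Step $(3)$: the fields}
Let $q$ and $n$ be as in Theorem~\ref{thm:main}. Let $k$ be a totally real cyclic field of degree $d=n/4$. For example, one may take a subfield of $\QQ(\zeta_p+\zeta_p^{-1})$ for a prime $p\equiv1\pmod{2d}$. Put $G=\Gal(k/\QQ)$. Since $q-1$ divides $d$, there is a surjective homomorphism $\chi\colon G\to\FF_q^\times$.

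Let $\pi$ be a totally positive generator of a prime ideal of $k$ above a rational prime $p_0$ that splits completely in $k$. Infinitely many $p_0$ are available, since any prime that splits completely in the narrow Hilbert class field of $k$ will do. For $x\in\FF_q$, define the totally positive element
\[
\beta(x)=\prod_{g\in G}(g\pi)^{\Tr(\chi(g)^{-1}x)}.
\]
Here $\Tr\colon\FF_q\to\FF_2$ is the trace, and its values are read as the integers $0$ and $1$. Reindexing the product gives
\begin{equation}\label{eq:equiv}
h\beta(x)=\beta(\chi(h)x)\qquad(h\in G).
\end{equation}
Modulo squares, $\beta$ is a homomorphism $\FF_q\to k^\times/k^{\times2}$. It is injective: for $x\neq0$, the element $\chi(g)^{-1}x$ runs through all of $\FF_q^\times$, so some exponent is $1$.

Let $S$ be the set of primes of $k$ above $2p_0$. Apply Proposition~\ref{prop:primes} with $b=\beta(1)$ to obtain $r_1$ and $r_2$. For $t\in\FF_q\smallsetminus\{0,1\}$, put
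\[
K(t)=k\big(\sqrt{r_1\beta(1)},\,\sqrt{r_2\beta(t)}\big).
\]
These $q-2$ fields are totally real of degree $n$, and every $K(t)/k$ is decomposed.

\subsection{Step $(4)$: comparing the unit lattices}
Put $r_3=r_1r_2$ and $F_i=k\big(\sqrt{r_i\beta(1)}\big)$ for $i=1,2,3$. The quadratic subextensions of $K(t)/k$ are
\[
k\big(\sqrt{r_1\beta(1)}\big),\qquad k\big(\sqrt{r_2\beta(t)}\big),\qquad k\big(\sqrt{r_3\beta(1+t)}\big),
\]
and $1$, $t$, $1+t$ are all nonzero.

Given $x\in\FF_q^\times$, choose $h\in G$ with $\chi(h)=x$. Since $r_i$ is rational, \eqref{eq:equiv} shows that $h$ extends to an isomorphism $F_i\to k\big(\sqrt{r_i\beta(x)}\big)$. This isomorphism maps $k$ onto $k$. It therefore identifies the units of relative norm $1$ in the two fields, and induces an isometry of the corresponding lattices. By Lemma~\ref{lem:sum},
\[
\Lambda_{K(t)}\cong2\Lambda_k\perp\sqrt2\,\Lambda_{F_1/k}\perp\sqrt2\,\Lambda_{F_2/k}\perp\sqrt2\,\Lambda_{F_3/k}.
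\]
The right side does not depend on $t$.

In the same way, $\zeta_{K(t)}=\zeta_{F_1}\zeta_{F_2}\zeta_{F_3}/\zeta_k^2$ does not depend on $t$. The zeta function determines the product of the class number and the regulator \cite{Perlis}, and the lattice determines the regulator. So the class numbers agree too.

\subsection{Step $(5)$: distinguishing the fields}
Suppose that $K(t)\cong K(t')$. Since $k/\QQ$ is Galois, an isomorphism restricts to some $h\in G$. Then $h$ carries the group of classes of $k^\times/k^{\times2}$ that become squares in $K(t)$ onto the corresponding group for $K(t')$. By \eqref{eq:equiv}, the classes of $r_1\beta(\chi(h))$ and $r_2\beta(\chi(h)t)$ both belong to
\[
\{1,\ r_1\beta(1),\ r_2\beta(t'),\ r_1r_2\beta(1+t')\}.
\]
Comparing valuations at the primes dividing $r_1$ and $r_2$ gives $\beta(\chi(h))\equiv\beta(1)$ and $\beta(\chi(h)t)\equiv\beta(t')$ modulo squares. Since $\beta$ is injective, $\chi(h)=1$ and $t=t'$.

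Every $K(t)$ is ramified at $p_0$, and $p_0$ can be taken arbitrarily large. Hence we obtain infinitely many disjoint families, which proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:12}, take $q=4$, $d=3$ and $\pi=\pi_1$. Then $\beta(1)=\pi_2\pi_3$, and the two values of $\beta(t)$ are $\pi_1\pi_3$ and $\pi_1\pi_2$. \qed

\section{Proof of Theorem \ref{thm:cubic}}

\subsection{Linear independence of the logarithms}
For a totally real cubic field $F$ with embeddings $\sigma_0,\sigma_1,\sigma_2$, let $V_F\subseteq\mathcal L$ be the $\Qbar$-span of the numbers $\log|\sigma_j(u)|$ with $u\in U_F$.

\begin{lemma}\label{lem:indep}
For pairwise non-isomorphic totally real cubic fields $F$, the sum of the spaces $V_F$ is direct. If $F$ is not Galois over $\QQ$, then $\dim V_F=4$.
\end{lemma}

\begin{proof}
Let $L\subseteq\RR$ be a finite Galois extension of $\QQ$ containing the fields in question. By Theorem~\ref{thm:baker}, the map $u\mapsto\log|u|$ embeds $U_L\otimes\Qbar$ in $\CC$. The space $V_F$ is the image of the Galois submodule $E_F$ generated by $U_F$.

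Let $\rho_F$ be the permutation representation on the embeddings of $F$, modulo its trivial summand. The conjugates of a unit of $F$ span a quotient of $\rho_F$, so $E_F$ is a quotient of $\rho_F^{\oplus2}$. The kernel of any irreducible constituent of $\rho_F$ cuts out the Galois closure of $F$, and this closure determines $F$ up to isomorphism. Thus distinct $E_F$ have no constituent in common, and their sum is direct.

If $F$ is not Galois, then $\rho_F$ is irreducible and its $\Gal(L/F)$-fixed vectors form a line. The fixed vectors of $E_F$ include two independent units, so $E_F\cong\rho_F^{\oplus2}$.
\end{proof}

\subsection{Applying the six exponentials theorem}
Let $\omega=e^{2\pi i/3}$. The map $(x_0,x_1,x_2)\mapsto x_0+\omega x_1+\omega^2x_2$ is a similarity from the plane $x_0+x_1+x_2=0$ onto $\CC$. We use it to view each $\Lambda_F$ as a lattice in $\CC$. This lattice and its complex conjugate are both contained in $V_F$, and exchanging $\sigma_1$ with $\sigma_2$ exchanges them.

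Let $K$ be non-Galois, and let $z_1,z_2$ be a basis of $\Lambda_K$. The numbers $z_1,z_2,\bar z_1,\bar z_2$ span $V_K$, so they are linearly independent over $\Qbar$ by Lemma~\ref{lem:indep}. A totally real field $K'$ with the same unit shape as $K$ is cubic. After a suitable ordering of its embeddings, $\Lambda_{K'}=\mu\Lambda_K$ for some $\mu\in\CC^\times$.

\smallskip\noindent\textbf{Part (1).}
Suppose that the lattices are isometric, so that $|\mu|=1$, and that $K'\not\cong K$. Since $\mu z_1$ is a nonzero element of $V_{K'}$, Lemma~\ref{lem:indep} shows that $\mu$ is transcendental. It also shows that $z_1,z_2,\overline{\mu z_1}$ are linearly independent over $\Qbar$. Take
\[
(x_1,x_2)=(1,\mu),\qquad (y_1,y_2,y_3)=(z_1,z_2,\overline{\mu z_1}).
\]
The six products are $z_1,\ z_2,\ \overline{\mu z_1},\ \mu z_1,\ \mu z_2$ and $\mu\bar\mu\bar z_1=\bar z_1$. They all lie in $\mathcal L$, which contradicts Theorem~\ref{thm:six}.

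\smallskip\noindent\textbf{Part (2).}
Suppose that $K,K',K''$ are pairwise non-isomorphic, with $\Lambda_{K'}=\mu'\Lambda_K$ and $\Lambda_{K''}=\mu''\Lambda_K$. By Lemma~\ref{lem:indep}, the numbers $z_1,\mu'z_1,\mu''z_1$ are linearly independent over $\Qbar$, and hence so are $1,\mu',\mu''$. Taking $(x_1,x_2)=(z_1,z_2)$ and $(y_1,y_2,y_3)=(1,\mu',\mu'')$ again contradicts Theorem~\ref{thm:six}. \qed

\section{Proof of Theorem \ref{thm:cond}}

In this section we assume the weak Schanuel conjecture. Let $K,K'\subseteq\RR$ be totally real fields of degree $n$ with isometric unit lattices. Let $L$ be the Galois closure of $KK'$, and put
\[
G=\Gal(L/\QQ),\qquad H=\Gal(L/K),\qquad H'=\Gal(L/K').
\]
We must show that $H$ and $H'$ are conjugate when $n$ is prime or $n<12$.

\subsection{An orthogonal intertwiner}
Give $\QQ^{G/H}$ and $\QQ^{G/H'}$ their standard inner products. Let $W$ and $W'$ be the subspaces of vectors with coordinate sum zero.

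\begin{lemma}\label{lem:orth}
There is a $G$-equivariant $\QQ$-linear isometry $T\colon\QQ^{G/H}\to\QQ^{G/H'}$ with $T(W)=W'$.
\end{lemma}

\begin{proof}
Put $E=U_L\otimes\QQ$. The existence of a Minkowski unit \cite[Theorem 3.26]{Narkiewicz} gives $E\cong\QQ[G]/(\sum_g g)$. The isometry $\Lambda_K\to\Lambda_{K'}$ induces a linear isomorphism $f\colon E^H\to E^{H'}$ such that
\begin{equation}\label{eq:generic}
\sum_{g\in G/H}\lambda(gu)^2=\sum_{g\in G/H'}\lambda(gf(u))^2\qquad(u\in E^H),
\end{equation}
where $\lambda\colon E\to\RR$ is induced by $\log|\cdot|$. For fixed $u$, this is a polynomial relation over $\QQ$ among the values of $\lambda$ on a basis of $E$. These values are algebraically independent. Hence \eqref{eq:generic} holds for every $\lambda\in\Hom(E,\QQ)$.

Let $u\in E^H$ correspond to $\sum_{h\in H}h$. Its conjugates span a space of dimension $n-1$, so the equivariant map
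\[
\Phi\colon\Hom(E,\QQ)\to W,\qquad\lambda\mapsto(\lambda(gu))_{g\in G/H},
\]
is surjective. Define $\Phi'\colon\Hom(E,\QQ)\to W'$ in the same way from $f(u)$. By \eqref{eq:generic}, the vectors $\Phi(\lambda)$ and $\Phi'(\lambda)$ always have the same length. So $\Phi(\lambda)\mapsto\Phi'(\lambda)$ is a well-defined equivariant isometry $W\to W'$, and it is onto because the dimensions agree. Extend it by sending the all-ones vector to the all-ones vector.
\end{proof}

In particular, $(G,H,H')$ is a Gassmann triple. The two permutation representations have the same kernel, so they are faithful by the definition of $L$. By Theorem~\ref{thm:bds}, it is enough to treat prime degree and degree $8$.

\subsection{Prime degree}
Let $n=p$ be prime. By Burnside's theorem on transitive groups of prime degree, either $G$ is contained in the affine group of $\FF_p$, or $p$ is odd and $G$ is doubly transitive. In the first case, $H$ and $H'$ are complements to a normal subgroup of order $p$, so they are conjugate.

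In the second case, $\Hom_G(W,W')$ is one-dimensional, and $G$ has two orbits on $G/H'\times G/H$. Let $A$ be the $0$--$1$ matrix of the smaller orbit. Its row and column sums all equal an integer $\kappa$ with $1\leq\kappa\leq(p-1)/2$. On $W$ we have $A=sT$ for some $s\in\QQ$. Therefore
\[
A^{\mathsf T}A=s^2I+\frac{\kappa^2-s^2}{p}\,J,
\]
where $J$ is the all-ones matrix.

The off-diagonal entries of $A^{\mathsf T}A$ are nonnegative integers, and its diagonal entries equal $\kappa$. It follows that $s^2$ is an integer, that $s^2\leq\kappa$, and that $s^2\equiv\kappa^2\pmod p$. Thus $s\in\ZZ$, and $0\leq|s|\leq\kappa<p/2$ forces $|s|=\kappa$. Then $\kappa^2\leq\kappa$, so $\kappa=1$. Hence $A$ is a permutation matrix, and $H$ is conjugate to $H'$.

\subsection{Degree $8$}
Let $Y$ be an absolutely irreducible representation of $G$ over $\QQ$ with an invariant inner product. Suppose that $Y^H=\QQ v$ and $Y^{H'}=\QQ v'$ are lines. The map
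\[
\iota_v\colon Y\to\QQ^{G/H},\qquad y\mapsto(\langle y,gv\rangle)_{g\in G/H},
\]
is equivariant. By Schur's lemma and a trace computation, it multiplies squared lengths by $n|v|^2/\dim Y$, and similarly for $\iota_{v'}$. By Frobenius reciprocity, $T\iota_v$ is a rational multiple of $\iota_{v'}$. Hence $|v'|^2/|v|^2$ is the square of a rational number. We show that this fails for both triples in Theorem~\ref{thm:bds}. In each case it is enough to check that $\dim Y^H=1$, since $\dim Y^{H'}=\dim Y^H$ for a Gassmann triple.

\smallskip\noindent\textbf{Case 1: $G=\mathrm{GL}_2(\FF_3)$.}
Let $Y$ be the space of odd $\QQ$-valued functions on $\FF_3^2\smallsetminus\{0\}$. Let $H$ fix the vector $x$, and let $H'$ fix the linear form $\xi$. The orbits of $H$ are $\{x\}$, $\{-x\}$ and the set of the six remaining vectors. So $Y^H$ is spanned by the function $v$ that equals $\pm1$ at $\pm x$ and vanishes elsewhere. As $Y$ is a summand of $\QQ^{G/H}$ with $\dim Y^H=1$, it is absolutely irreducible. For $v'$ take $\xi$, with its values read in $\{0,1,-1\}$. Then $|v'|^2/|v|^2=6/2=3$.

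\smallskip\noindent\textbf{Case 2: the affine group of $\ZZ/8\ZZ$.}
Let $\zeta$ be a primitive eighth root of unity, and let $Y=\QQ(\zeta)$, with orthonormal basis $1,\zeta,\zeta^2,\zeta^3$. The map $x\mapsto ax+b$ acts isometrically by $\zeta^x\mapsto\zeta^{ax+b}$. An endomorphism commuting with this action is multiplication by a Galois-invariant element of $\QQ(\zeta)$, so $Y$ is absolutely irreducible. The space $Y^H$ is spanned by $v=1$, and $H'$ fixes $v'=\zeta+\zeta^{-1}=\zeta-\zeta^3$. Then $|v'|^2/|v|^2=2$.

\smallskip
Neither $2$ nor $3$ is a rational square. So the triple $(G,H,H')$ is trivial, and $K\cong K'$. \qed

\end{document}
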